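# Exact Gevrey order and type of generalized power series solutions of ordinary differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gontsov and Goryuchkina bounded from above the Gevrey order of a series with complex exponents that formally solves an algebraic ODE. They assumed that the leading terms of the linearized equation are multiples of one monomial. We remove this assumption and prove that the series either converges or has *exact* Gevrey order $1/k$, with finite nonzero type, where $k$ is a slope of the Newton polygon. Under a condition that always holds for real exponents without logarithms, the type is given by a root of the characteristic polynomial of the corresponding edge. The equation may be analytic, and the series may contain logarithms.

## 1. Introduction

### Setting

Put $t=\log z$ and $\delta=z\,d/dz$. Let $\mathcal D$ be the ring of formal series
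$$g=\sum_{s\in\mathbb C,\ j\in\mathbb Z_{\ge0}}c_{s,j}(g)\,z^st^j$$
that have, for every $n$, only finitely many nonzero terms with $\operatorname{Re}s\le n$. The series without logarithms are the *generalized power series* of [6].

The *level* of an exponent $\gamma=(s,j)$ is $\rho(\gamma)=\operatorname{Re}s$. We write $[g]_\rho$ for the sum of the terms of level $\rho$. The valuation $v(g)$ is the least level occurring in $g$, with $v(0)=\infty$, and $\operatorname{in}g=[g]_{v(g)}$. The ring $\mathcal D$ is a domain, and $\delta$ preserves levels.

We study series $\varphi\in\mathcal D$ satisfying
$$F(x,\Phi)=0,\qquad \Phi=(\varphi,\delta\varphi,\dots,\delta^m\varphi).\tag{1}$$
Here $x=(x_1,\dots,x_d)$ is a tuple of finite sums in $\mathcal D$; the basic case is $x=z$. The function $F(x,u_0,\dots,u_m)$ is a polynomial in some of its variables, with coefficients that are convergent power series in the others. The series substituted for the latter, *analytic*, variables must have positive valuation. This covers polynomial $F$ with arbitrary $\varphi$, and $F$ holomorphic at $0\in\mathbb C^{m+2}$ with $v(\varphi)>0$. The equation is *nontrivial* if $F(x,u)\neq0$ in $\mathcal D[[u]]$.

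Put
$$F_i=\frac{\partial F}{\partial u_i}(x,\Phi),\qquad \nu_i=v(F_i),\qquad L=\sum_{i=0}^mF_i\,\delta^i .$$
If $L\ne0$, its Newton polygon is the convex hull of the quadrants $\{(X,Y):X\le i,\ Y\ge\nu_i\}$. Let $k_1<\dots<k_l$ be its finite positive slopes; possibly $l=0$.

For $\sigma\ge0$ define the *type*
$$T_\sigma(g)=\limsup_{\operatorname{Re}s\to\infty}\left(\frac{|c_{s,j}(g)|}{\Gamma(1+\operatorname{Re}s)^\sigma}\right)^{1/\operatorname{Re}s}.$$
If $0<T_\sigma(g)<\infty$, then $T_{\sigma'}(g)=\infty$ for $\sigma'<\sigma$ and $T_{\sigma'}(g)=0$ for $\sigma'>\sigma$. In that case $\sigma$ is the exact Gevrey order of $g$.

### Known results

For ordinary power series, Maillet [1] proved that formal solutions of algebraic ODEs are Gevrey. Ramis [2] determined the possible orders and types for linear equations. For nonlinear equations with $F_m\neq0$, Malgrange [3] proved $T_{1/k_1}(\varphi)<\infty$. Sibuya [4] proved that the exact order lies in $\{0,1/k_1,\dots,1/k_l\}$. Multisummability is also known in this setting [11], and we claim no novelty for ordinary power series.

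For generalized power series, the best result on divergent solutions that I know of is the following.

> **Theorem** (Gontsov–Goryuchkina [6]). Let $F(z,u)$ be a polynomial, and let $\varphi=\sum c_nz^{s_n}$ solve (1), with $v(\varphi)\ge 0$ and $F_m\ne0$. Assume
>
> **(H)** there are $\lambda\in\mathbb C$ and constants $A_i$, not all zero, with $v(F_i-A_iz^\lambda)>\operatorname{Re}\lambda$ for all $i$.
>
> Then $\sum c_nz^{s_n}/\Gamma(1+s_n/k_1)$ converges in small sectors, where $k_1=\infty$ if $l=0$.

This is an upper bound only. Sufficient conditions for convergence are known for generalized power series [5, 10] and for Dulac series [7], again under (H). They are also known for exotic series [8] and power-log series [9]. Those results do not address divergent solutions.

### New results

**Theorem 1 (exact order).** *Let $\varphi\in\mathcal D$ solve (1), and suppose $L\ne0$.*

(a) *The exponents $s$ of $\varphi$ lie in a finitely generated group. On the support of $\varphi$ we have $|\operatorname{Im}s|+j=O(\operatorname{Re}s)$ as $\operatorname{Re}s\to\infty$. The number of terms of level at most $n$ grows at most polynomially in $n$.*

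(b) *Either $T_0(\varphi)<\infty$, or $0<T_{1/k}(\varphi)<\infty$ for exactly one $k\in\{k_1,\dots,k_l\}$.*

To compare this with [6], note that (a) and Stirling's formula give
$$\log|\Gamma(1+\sigma s)|=\sigma\log\Gamma(1+\operatorname{Re}s)+O(\operatorname{Re}s)$$
on the support of $\varphi$. Also, for all but finitely many terms,
$$|z^st^j|\le\big(|z|\,e^{C|\arg z|}(1+|t|)^C\big)^{\operatorname{Re}s}.$$
So if $T_\sigma(\varphi)<\infty$, the series $\sum c_{s,j}z^st^j/\Gamma(1+\sigma s)$ converges absolutely and uniformly in every sector of finite opening and sufficiently small radius. In particular, the first alternative in (b) says that $\varphi$ converges.

Thus Theorem 1 contains the theorem of [6]. It drops (H), weakens $F_m\ne0$ to $L\ne0$, and supplies the exact order. Dropping (H) is a real gain: Section 6 exhibits a divergent generalized power series that satisfies algebraic ODEs, none of which has property (H).

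**Corollary 2.** *If $\varphi\in\mathcal D$ solves any nontrivial equation (1), then either $\varphi$ converges or $0<T_\sigma(\varphi)<\infty$ for some $\sigma>0$.*

Now consider the edge of slope $k>0$. Let $I$ be the set of $i$ such that $(i,\nu_i)$ lies on it, and let $p=\min I$. Call the edge *straight* if there are $\lambda,\kappa\in\mathbb C$ and constants $A_i$ with
$$\operatorname{in}F_i=A_i\,z^{\lambda+(i-p)\kappa}\qquad(i\in I).$$
Then $\operatorname{Re}\kappa=k$. The *characteristic polynomial* of the edge is $\chi(Y)=\sum_{i\in I}A_iY^{i-p}$. If $x$ and $\varphi$ have real exponents and no logarithms, every edge is straight and $\kappa=k$.

**Theorem 3 (exact type).** *Suppose that the second alternative of Theorem 1(b) holds and that the edge of slope $k$ is straight. Then, for some root $\tau$ of $\chi$,*
$$T_{1/k}(\varphi)=\left(\frac{|\kappa|}{k\,|\tau|}\right)^{1/k}.$$
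*Moreover, this growth is carried by the ray $\mathbb R_+\kappa$. For every $b>0$, the terms of $\varphi$ with $|s-\frac\kappa k\operatorname{Re}s|+j>b\operatorname{Re}s$ form a series with $T_{1/k}=0$.*

Every slope and every root can occur (Section 6). For edges that are not straight, we prove only that the type is finite and nonzero.

The reduction in Section 2 is Malgrange's [3], as adapted in [6]. Part (a) of Theorem 1 extends finiteness results of [12, 5, 7], and rescaling $t$ to make $\partial/\partial t$ small is an idea from [7]. In place of the implicit function theorem used in [3, 6], we estimate the given solution in one-parameter families of log-concave weights. This method works at every vertex and on every straight edge of the polygon.

## 2. Norms and reduction

A *gauge* is a function $\omega:\mathbb C\times\mathbb Z_{\ge0}\to(0,\infty)$ with
$$\omega(0)=1,\qquad \omega(\gamma+\gamma')\le\omega(\gamma)\omega(\gamma'),\qquad \omega(s,j)\le\omega(s,j+1).$$
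For a finite sum $g$ put $|g|=\sum_\gamma|c_\gamma(g)|\,\omega(\gamma)$. For $g\in\mathcal D$ and a function $w\ge0$ of the level, put
$$\|g\|_w=\sum_\rho\big|[g]_\rho\big|\,w(\rho).$$
For a number $r>0$, the notation $\|g\|_r$ refers to $w(\rho)=r^\rho$. This norm is submultiplicative, and
$$\|g\|_r\le(r/r_0)^\beta\|g\|_{r_0}\qquad\text{if } r\le r_0\text{ and } v(g)\ge\beta.\tag{2}$$
If $w$ is log-concave on $[0,\infty)$ and $w(0)=1$, then $w(\rho+\rho')\le w(\rho)w(\rho')$. Hence $\|\cdot\|_w$ is submultiplicative on series with $v\ge0$.

Fix $B\ge0$ such that $|\nu_i|\le B$ whenever $F_i\neq0$. Take $B$ also so large that every monomial in the polynomial variables, of degree at most that of $F$, has valuation at least $-B$ after substitution.

**Lemma 4.** *Let $h\ge1$ and $|\operatorname{Re}\lambda|\le B$. Put $M=2h+2B+1$, $N=M+2B+h$, and*
$$\varphi^N=\sum_{\rho\le N}[\varphi]_\rho,\qquad \eta=z^{-M}(\varphi-\varphi^N),\qquad D=\delta+M.$$
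*Then $v(\eta)>2B+h$, and*
$$f+\sum_{i=0}^ma_iD^i\eta+Q=0,\qquad Q=\sum_{|q|\ge2}g_q\prod_{i=0}^m(z^hD^i\eta)^{q_i},\tag{3}$$
*where the series $f,a_i,g_q\in\mathcal D$ have the following properties.*

1. *$v(f)\ge1$, $v(g_q)\ge1$ and $v(a_i)\ge-2B$.*
2. *If $F_i\ne0$, then $\operatorname{in}a_i=z^{-\lambda}\operatorname{in}F_i$. If $F_i=0$, then $v(a_i)>h$.*
3. *For each gauge there are $r_0\in(0,1]$ and $K$ with $\|f\|_{r_0}\le K$, $\|a_i\|_{r_0}\le K$ and $\|g_q\|_{r_0}\le K^{|q|}$.*
4. *The supports of $f$, of all $a_i$ and of all $z^{h|q|}g_q$ lie in one set $S_0+\langle S_1\rangle$. Here $S_0$ and $S_1$ are finite, the elements of $S_1$ have positive level, and $\langle S_1\rangle$ is the monoid they generate.*

*Proof.* Let $\Phi^N=(\delta^i\varphi^N)_i$ and $b_q=\partial_u^qF(x,\Phi^N)/q!$. Truncation commutes with $\delta$ and does not decrease valuations, so $v(b_q)\ge-B$. Expand (1) by Taylor's formula at $\Phi^N$ and divide by $z^{M+\lambda}$. This gives (3) with
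$$f=z^{-M-\lambda}b_0,\qquad a_i=z^{-\lambda}\partial_{u_i}F(x,\Phi^N),\qquad g_q=z^{|q|(M-h)-M-\lambda}b_q.$$
We have $v(g_q)\ge M-2h-2B=1$ and $v(a_i)\ge-2B$. Equation (3) then gives $v(f)\ge1$. Taylor's formula also gives $v(a_i-z^{-\lambda}F_i)>N-2B>2B+h$, which proves property 2.

The finite sums substituted for the analytic variables in $b_q$ have positive valuation, so their norms $\|\cdot\|_r$ tend to $0$ with $r$. Cauchy's inequalities give $\|b_q\|_{r_0}\le K^{|q|+1}$ for small $r_0$ and some $K$. Property 3 follows after enlarging $K$.

For property 4, let $S_1$ consist of $(M,0)$ and the exponents of those finite sums. The polynomial variables have bounded degree, so they contribute only a finite set of exponents. ∎

We abbreviate $\eta_\rho=[\eta]_\rho$. Note that $T_\sigma(\eta)=T_\sigma(\varphi)$ for every $\sigma$.

## 3. Proof of Theorem 1(a)

Apply Lemma 4 with $h=1$ and $\lambda=\min\nu_i$. Then $v(a_i)\ge0$ for all $i$, and $P=\sum_i[a_i]_0D^i$ is nonzero.

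Let $S$ be the union of the supports of $f$, of the $a_i-[a_i]_0$, and of the $z^{|q|}g_q$. Its elements have positive level. By property 4, for every additive map $\ell:\mathbb C\times\mathbb Z\to\mathbb R$,
$$\sup_{\beta\in S}\frac{1+|\ell(\beta)|}{\rho(\beta)}<\infty.\tag{4}$$
By (3), every exponent of $P\eta_\rho$ has the form
$$\beta+\gamma_1+\dots+\gamma_n-(0,j'),\qquad \beta\in S,\quad n,j'\ge0,\tag{5}$$
where the $\gamma_a$ are exponents of $\eta$ of level less than $\rho$.

Let $E$ be the union of the supports of the $[a_i]_0$; it is finite. For $\gamma_0\in E$, the polynomial $\pi_{\gamma_0}(s)=\sum_ic_{\gamma_0}(a_i)(s+M)^i$ is nonzero. Choose $\rho_*$ larger than the real parts of all roots of these polynomials.

Let $\ell$ be additive with $\ell(0,1)\ge0$. Order each level lexicographically by $(\ell(\gamma),\operatorname{Im}s,j)$. This order is compatible with addition, and $(s,j-1)$ precedes $(s,j)$. Let $\gamma_0$ be the greatest element of $E$. If $g\ne0$ has a single level $\rho>\rho_*$ and greatest exponent $\gamma=(s,j)$, then
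$$c_{\gamma+\gamma_0}(Pg)=\pi_{\gamma_0}(s)\,c_\gamma(g)\ne0.\tag{6}$$
In particular, $P$ is injective on each level $\rho>\rho_*$.

Let $\Lambda\subset\mathbb C$ be the group generated by the $s$-components of $S_0$, of $S_1$, and of the exponents of $\eta$ of level at most $\rho_*$. It is finitely generated. We show by induction over the levels that $\eta$ is supported in $\Lambda\times\mathbb Z$. For $\rho>\rho_*$, (5) shows that $P\eta_\rho$ is supported there. The operator $P$ preserves the cosets of $\Lambda\times\mathbb Z$ and is injective on this level. Hence $\eta_\rho$ is supported there too.

Next, by (4), choose $C_\ell$ such that $\ell(\beta)-\ell(\gamma_0)\le C_\ell\,\rho(\beta)$ on $S$. Take it so large that $\ell(\gamma)\le C_\ell\,\rho(\gamma)$ for the exponents of $\eta$ of level at most $\rho_*$. This last inequality extends to all exponents of $\eta$ by induction. Indeed, let $\gamma$ be the greatest exponent of $\eta_\rho$, where $\rho>\rho_*$. By (6), $\gamma+\gamma_0$ has the form (5), so
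$$\ell(\gamma)\le\ell(\beta)-\ell(\gamma_0)+\sum_{a=1}^n\ell(\gamma_a)\le C_\ell\,\rho .$$

Apply this to $\ell=j$ and to plus and minus the coordinates in a $\mathbb Z$-basis of $\Lambda$, extended $\mathbb Q$-linearly to $\mathbb C$. The exponents of $\eta$ of level at most $n$ then lie in a box of side $O(n)$ in the lattice $\Lambda\times\mathbb Z$. All assertions of (a) follow. ∎

Consequently, for any $h$ and $\lambda$ in Lemma 4, there is $C_0\ge1$ with $|\operatorname{Im}s|+j\le C_0\operatorname{Re}s$ on the support of $\eta$. This condition is preserved by $D$, since $D(z^st^j)=(s+M)z^st^j+jz^st^{j-1}$. With $C_1=1+M+C_0$ we obtain
$$|D^i\eta_\rho|\le(C_1\rho)^i|\eta_\rho|\qquad\text{for every gauge},\tag{7}$$
$$|D^i\eta_\rho|\ge(\rho/2)^i|\eta_\rho|\qquad\text{if }\ \omega(s,j+1)\ge2C_0\,\omega(s,j)\text{ for all }s,j.\tag{8}$$

## 4. The exact order

The main step passes from one slope to the next across a vertex.

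**Proposition 5.** *Let $F_p\ne0$ and $0\le k_-<k_+\le\infty$, where $k_+=\infty$ is allowed only if $p=m$. Suppose*
$$\nu_i-\nu_p\ge k_-(i-p)\quad(i<p),\qquad \nu_i-\nu_p\ge k_+(i-p)\quad(i>p).$$
*If $k_->0$, suppose also that $T_{1/k_-}(\varphi)=0$. Then $T_{1/k_+}(\varphi)<\infty$.*

*Proof.* Put $\sigma=1/k_+$. Let $h=1+mk_+$ if $k_+<\infty$, and $h=1+mk_-$ otherwise. Apply Lemma 4 with this $h$ and with $\lambda=\nu_p$. Then $v(a_p)=0$, and
$$v(a_i)\ge k_-(i-p)\quad(i<p),\qquad v(a_i)\ge k_+(i-p)\quad(i>p).$$
Fix $\alpha_0>0$ with $v(a_p-\operatorname{in}a_p)\ge\alpha_0$.

**Step 1: the gauge.** Take the multiplicative gauge $\omega(s,j)=e^{\theta\operatorname{Im}s}R^j$. Among the terms of $\operatorname{in}a_p$ with largest $j$, select the one with largest $\operatorname{Im}s$. Choose first $\theta$ and then $R\ge2C_0$ so large that the norm of this term exceeds the sum of the norms of all the others. By the triangle inequality and (8), there is $c>0$ with
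$$|(\operatorname{in}a_p)D^p\eta_\rho|\ge c\,\rho^p|\eta_\rho|.\tag{9}$$
By Theorem 1(a), $|\eta_\rho|$ differs from the largest modulus of a coefficient of $\eta_\rho$ by a factor $e^{O(\rho)}$.

**Step 2: the weights.** Let $0<\varepsilon\le r_0$ and $H\ge1$. If $k_->0$, put
$$r(\rho)=\min\left\{\frac{\varepsilon}{(1+\rho)^{\sigma}},\ \Big(\frac H{1+\rho}\Big)^{1/k_-}\right\},\qquad w_H(\rho)=\exp\int_0^\rho\log r(y)\,dy.$$
If $k_-=0$, put
$$r(\rho)=\frac{\varepsilon}{(1+\rho)^{\sigma}},\qquad w_H(\rho)=\max\Big\{1-\frac\rho H,\,0\Big\}\exp\int_0^\rho\log r(y)\,dy.$$
In both cases $r$ is nonincreasing, $w_H$ is log-concave, $w_H(0)=1$ and $w_H(\rho)\le\varepsilon^\rho$. Moreover,
$$w_H(\rho+\alpha)\le w_H(\rho)\,r(\rho)^\alpha\qquad(\rho\ge0,\ \rho+\alpha\ge0).\tag{10}$$
When $k_-=0$, we assert (10) only for $\alpha\ge0$. This suffices, because then $v(a_i)\ge0$ for all $i$.

Define
$$X(H)=\sum_\rho\rho^p|\eta_\rho|\,w_H(\rho).$$
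If $k_-=0$, the sum has finitely many nonzero terms. If $k_->0$, it converges because $T_{1/k_-}(\eta)=0$. Since $w_H(\rho)$ is continuous and nondecreasing in $H$, dominated convergence shows that $X$ is continuous.

**Step 3: the basic inequality.** In what follows, $K$ and $K'$ do not depend on $\varepsilon$ or $H$. By (2), $\|f\|_{w_H}\le K\varepsilon$.

Either $\sigma h\ge m$ or $p=m$, so (7) and (10) give $\|z^hD^i\eta\|_{w_H}\le K\varepsilon X(H)$. Also $\|g_q\|_{w_H}\le K^{|q|}$. Hence, for small $\varepsilon$,
$$X(H)\le1\ \Longrightarrow\ \|f\|_{w_H}+\|Q\|_{w_H}\le K'\varepsilon .$$

For $a=a_i$ or $a=a_p-\operatorname{in}a_p$, inequality (10) gives
$$\|aD^i\eta\|_{w_H}\le\sum_\rho\|a\|_{r(\rho)}\,|D^i\eta_\rho|\,w_H(\rho).$$
Isolate $(\operatorname{in}a_p)D^p\eta$ in (3) and use (2), (7) and (9). Whenever $X(H)\le1$, we obtain
$$cX(H)\le K'\varepsilon+\sum_\rho\big(\mu_+(\rho)+\mu_-(\rho)\big)\,\rho^p|\eta_\rho|\,w_H(\rho),\tag{11}$$
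where
$$\mu_+(\rho)=K\varepsilon^{\alpha_0}+K\sum_{i>p}\big(r(\rho)^{k_+}(1+\rho)\big)^{i-p},\qquad \mu_-(\rho)=K\sum_{i<p}\big(r(\rho)^{k_-}(1+\rho)\big)^{i-p}.$$
The sum in $\mu_+$ is empty if $k_+=\infty$. Otherwise $r(\rho)^{k_+}(1+\rho)\le\varepsilon^{k_+}$. So $\mu_+\le c/4$ for small $\varepsilon$.

**Step 4: the terms with $i<p$.** Put $H_0=\max\{1,4Km/c\}$ and let $H\ge H_0$. Call a level $\rho$ *bad* if $r(\rho)^{k_-}(1+\rho)<H_0$. At all other levels $\mu_-\le c/4$.

At a bad level we have $r(\rho)=\varepsilon(1+\rho)^{-\sigma}$, because $H\ge H_0$. Since $\sigma k_-<1$, it follows that
$$\mu_-(\rho)\le Km\,\varepsilon^{-mk_-}\le Km\,\varepsilon^{1-h}.\tag{12}$$

Define a weight $w^*$ on $[h,\infty)$ as follows. If $k_-=0$, let it be the indicator function of $\rho\le H_0$. If $k_->0$, let
$$w^*(\rho)=\exp\Big(\frac1{k_-}\int_h^\rho\log\frac{H_0}{1+y}\,dy\Big).$$
The number $Z=\sum\rho^p|\eta_\rho|w^*(\rho)$ is finite and independent of $\varepsilon$ and $H$. We claim that, for $\rho\ge h$,
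$$w_H(\rho)\le\varepsilon^hw^*(\rho)\qquad\text{if }H=H_0\text{ or if }\rho\text{ is bad}.\tag{13}$$

For $k_-=0$ this is immediate. For $k_->0$, use $r\le\varepsilon$ on $[0,h]$. It then suffices to show that $r(y)\le(H_0/(1+y))^{1/k_-}$ on $[h,\rho]$. This is clear if $H=H_0$. If $\rho$ is bad, the inequality
$$\varepsilon(1+y)^{-\sigma}<\big(H_0/(1+y)\big)^{1/k_-}$$
holds at $y=\rho$. It therefore holds for all $y\le\rho$, because $\sigma<1/k_-$. This proves (13).

By (12) and (13), the contribution of $\mu_-$ at the bad levels to (11) is at most $KmZ\varepsilon$. Also $X(H_0)\le Z\varepsilon$.

**Step 5: continuity.** For all $H\ge H_0$ we have shown that
$$X(H)\le1\ \Longrightarrow\ \tfrac c2X(H)\le(K'+KmZ)\,\varepsilon.$$
Fix $\varepsilon$ so small that this conclusion forces $X(H)\le\frac12$, and that $X(H_0)\le\frac12$. The continuous function $X$ then omits the interval $(\frac12,1]$, so $X(H)\le\frac12$ for all $H\ge H_0$. Letting $H\to\infty$ gives
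$$\sum_\rho\rho^p|\eta_\rho|\,\varepsilon^\rho(1+\rho)^{-\sigma\rho}\le\tfrac12 .$$
Hence $T_\sigma(\varphi)<\infty$. ∎

To treat degenerate equations we use a standard observation.

**Lemma 6.** *If $\varphi$ solves a nontrivial equation (1), then it solves one, of some order $m'$, whose derivative with respect to $u_{m'}$ does not vanish at $(x,\Phi)$.*

*Proof.* Take a nontrivial equation $G$ for $\varphi$ of least order $m'$, and write $G=\sum_nG_nu_{m'}^n$. Suppose that all derivatives $\partial^n_{u_{m'}}G$ vanish at $(x,\Phi)$. Taylor's formula then gives $G_n(x,\Phi)=0$ for all $n$. (The Taylor sum is finite if $u_{m'}$ is a polynomial variable, and converges in valuation otherwise.) Some $G_n$ is nontrivial. This contradicts minimality if $m'>0$, and is absurd if $m'=0$.

So there is a least $n\ge0$ with $\partial^{n+1}_{u_{m'}}G(x,\Phi)\ne0$. The equation $\partial^n_{u_{m'}}G=0$ has the required property. ∎

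**Proof of Theorem 1(b).** Let $p_0<\dots<p_l$ be the abscissae of the vertices of the polygon, and put $k_0=0$. Apply Proposition 5 at $p_a$ with $(k_-,k_+)=(k_a,k_{a+1})$, successively for $a=0,\dots,l-1$. Each application gives $T_{1/k_{a+1}}(\varphi)<\infty$. If this type is positive, we are done. If it is zero, the hypothesis for the next application holds.

It remains to treat the case where $l=0$ or $T_{1/k_l}(\varphi)=0$. If $F_m\ne0$, then $p_l=m$, and Proposition 5 with $(k_-,k_+)=(k_l,\infty)$ gives $T_0(\varphi)<\infty$. This proves the theorem when $F_m\ne0$.

If $F_m=0$, Proposition 5 applies at $p_l$ with $k_-=k_l$ and every finite $k_+>k_l$. Hence $T_\sigma(\varphi)=0$ for every $\sigma>0$. Apply the case already proved to the equation given by Lemma 6. Its second alternative is impossible, so $T_0(\varphi)<\infty$. ∎

Corollary 2 follows from Lemma 6 and Theorem 1.

## 5. The exact type: proof of Theorem 3

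Put $\sigma=1/k$. Apply Lemma 4 with $h=1+mk$ and with the $\lambda$ of the straight edge. Setting $A_i=0$ for $i\notin I$, we have
$$a_i=A_iz^{(i-p)\kappa}+\tilde a_i,\qquad v(\tilde a_i)>k(i-p).$$

Let $\xi(s,j)=|s-\frac\kappa k\operatorname{Re}s|+j$. For $\theta\ge0$ we use the gauge $e^{\theta\xi}$, with norm $|\cdot|_\theta$. Multiplication by $z^\kappa$ preserves this norm. Put
$$T(\theta)=\limsup_{\rho\to\infty}|\eta_\rho|_\theta^{1/\rho}\,(e/\rho)^\sigma .$$
By Theorem 1(a) and Stirling's formula, $T(0)=T_\sigma(\varphi)$ and $0<T(\theta)<\infty$.

**Step 1: only the edge matters.** Fix $\theta\ge0$ and $0<\varepsilon<\sigma\log2$. Put $y=1/T(\theta)$ and
$$W(\rho)=y^\rho(e/\rho)^{\sigma\rho},\qquad e_H(\rho)=e^{\varepsilon\min\{\rho,\,2H-\rho\}},\qquad w_H=We_H.$$
These weights are log-concave and equal $1$ at $0$. As $H\to\infty$, $w_H$ increases to $w_\infty(\rho)=W(\rho)e^{\varepsilon\rho}$. By the choice of $y$ and Theorem 1(a),
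$$X(H)=\sum_\rho\rho^p|\eta_\rho|_\theta\,w_H(\rho)$$
is finite for each $H$, and $X(H)\to\infty$. Below, $o(X)$ refers to $H\to\infty$.

Any finite set of levels contributes $O(1)$ to $X(H)$. So for any function $\psi$ independent of $H$,
$$\psi(\rho)\to0\ \text{ as }\rho\to\infty\quad\Longrightarrow\quad\sum_\rho|\psi(\rho)|\,\rho^p|\eta_\rho|_\theta\,w_H(\rho)=o(X).\tag{14}$$
Since $(\log W)'=\log(y\rho^{-\sigma})$ is decreasing, we have, for $\rho>0$ and $\rho+\alpha\ge0$,
$$W(\rho+\alpha)\le W(\rho)(y\rho^{-\sigma})^\alpha,\qquad e_H(\rho+\alpha)\le e^{\varepsilon|\alpha|}e_H(\rho).\tag{15}$$

We claim that
$$\Big\|\sum_{i\in I}A_iz^{(i-p)\kappa}D^i\eta\Big\|_{w_H}=o(X).\tag{16}$$
To prove this, we estimate the other terms of (3). Since $w_\infty(\rho)\le Cr_0^\rho$ for $\rho\ge0$, we have $\|f\|_{w_H}=O(1)$ and $\|g_q\|_{w_H}\le CK^{|q|}$.

For each level $\rho$ of $\eta$, the quantity
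$$\sum_\alpha\big|[\tilde a_i]_\alpha\big|_\theta\,e^{\varepsilon|\alpha|}\,\frac{W(\rho+\alpha)}{W(\rho)}$$
is finite, because $W$ decays faster than any exponential. By (2), (15) and $v(\tilde a_i)>k(i-p)$, it is $o(\rho^{p-i})$ as $\rho\to\infty$. So (7) and (14) give $\|\tilde a_iD^i\eta\|_{w_H}=o(X)$. In the same way $\|z^hD^i\eta\|_{w_H}=o(X)$, because $\sigma h>m$.

To estimate $Q$, let $\rho=\rho_1+\dots+\rho_n$, where all $\rho_a\ge1$ and $\rho_1$ is the largest. Then
$$W(\rho)=\prod_{a=1}^nW(\rho_a)\,(\rho_a/\rho)^{\sigma\rho_a}.$$
For $a\ge2$ we have $\rho_a/\rho\le\frac12$. Since also $\rho\ge n$, we get $(\rho_a/\rho)^{\sigma\rho_a}\le2^{-\sigma\rho_a}(2\rho_a/n)^\sigma$. Hence
$$w_H(\rho)\le w_H(\rho_1)\prod_{a=2}^n\big(n^{-\sigma}\tilde w(\rho_a)\big),\qquad \tilde w(\rho)=(2\rho)^\sigma(e^\varepsilon2^{-\sigma})^\rho\,W(\rho).$$
The number $U=\max_i\|z^hD^i\eta\|_{\tilde w}$ is finite, because $e^\varepsilon2^{-\sigma}<1$. Summing over the position of the largest level in each product gives
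$$\|Q\|_{w_H}\le C\max_i\|z^hD^i\eta\|_{w_H}\sum_{|q|\ge2}K^{|q|}\,|q|\,\big(U|q|^{-\sigma}\big)^{|q|-1}.$$
The last sum converges, so $\|Q\|_{w_H}=o(X)$. This proves (16).

**Step 2: concentration near the ray.** Take $\theta\ge\log(2C_0)$, so that (8) holds. In (16), bound the term $i=p$ from below by (8). Bound the other terms from above by (7) and (15), using $e^{\varepsilon k}<2$. Dividing by $X(H)$ and letting $H\to\infty$ gives
$$2^{-p}|A_p|\le\sum_{i>p}|A_i|\,C_1^i\,(2y^k)^{i-p}.$$
The constants here do not depend on $\theta$. Thus $y$ is bounded away from $0$, and there is $T^*$ with $T(\theta)\le T^*$ for all large $\theta$.

For $b>0$, let $\eta^b$ be the part of $\eta$ on which $\xi>b\rho$. Then $|\eta^b_\rho|_0\le e^{-\theta b\rho}|\eta_\rho|_\theta$, so $T_\sigma(\eta^b)\le e^{-\theta b}T^*$. Letting $\theta\to\infty$ gives
$$T_\sigma(\eta^b)=0\qquad\text{for every }b>0.\tag{17}$$
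Multiplication by $z^M$ changes $\xi$ and $\rho$ by bounded amounts. So (17) proves the second assertion of the theorem.

**Step 3: reduction to constant coefficients.** Now take $\theta=0$, so that $y=1/T_\sigma(\varphi)$. Let $\Theta$ be the operator that multiplies the terms of level $\rho$ by $\rho$.

The operator $D-\frac\kappa k\Theta$ sends $z^st^j$ to a sum of norm at most $\xi(s,j)+M$, and it does not increase $\xi$. Therefore, for $0<b\le1$,
$$\big|\big(D^i-(\tfrac\kappa k\Theta)^i\big)\eta_\rho\big|_0\le C(b+1/\rho)\,\rho^i|\eta_\rho|_0+C\rho^i|\eta^b_\rho|_0,$$
with $C$ independent of $b$. By (17), $\sum\rho^p|\eta^b_\rho|_0\,w_\infty(\rho)<\infty$. So (14) and (15) give, for $i\in I$,
$$\big\|z^{(i-p)\kappa}\big(D^i-(\tfrac\kappa k\Theta)^i\big)\eta\big\|_{w_H}\le C'bX+o(X),$$
with $C'$ independent of $b$. Since $b$ is arbitrary, we may replace $D$ by $\frac\kappa k\Theta$ in (16).

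Write $\hat g=\sum_\rho W(\rho)[g]_\rho$, so that $\|g\|_{w_H}=\|\hat g\|_{e_H}$. Put $\zeta=\sum_\rho\rho^pW(\rho)\eta_\rho$, so that $\|\zeta\|_{e_H}=X(H)$. For fixed $n\ge0$,
$$\rho^n\,W(\rho+nk)/W(\rho)\to y^{nk}\qquad(\rho\to\infty).$$
By (14) and (15), the series $g=z^{n\kappa}\Theta^{p+n}\eta$ therefore satisfies $\|\hat g-y^{nk}z^{n\kappa}\zeta\|_{e_H}=o(X)$. Thus (16) becomes
$$\|\chi(\mu z^\kappa)\,\zeta\|_{e_H}=o\big(\|\zeta\|_{e_H}\big),\qquad \mu=\kappa y^k/k.\tag{18}$$

**Step 4: conclusion.** Suppose that no root of $\chi$ has modulus $|\mu|$. Since $\mu$ does not depend on $\varepsilon$, we may choose $\varepsilon$ so small that no root has modulus in $[|\mu|e^{-\varepsilon k},|\mu|e^{\varepsilon k}]$. For any $g$ with $v(g)\ge0$ and finite norm,
$$e^{-\varepsilon k}\|g\|_{e_H}\le\|z^\kappa g\|_{e_H}\le e^{\varepsilon k}\|g\|_{e_H}.$$
By the triangle inequality, each root $\tau$ satisfies $\|(\mu z^\kappa-\tau)g\|_{e_H}\ge c_\tau\|g\|_{e_H}$, with $c_\tau>0$ independent of $H$. Factoring $\chi$ into linear factors now contradicts (18).

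Hence $|\kappa|y^k/k=|\tau|$ for some root $\tau$. Since $y=1/T_\sigma(\varphi)$, this is the stated formula. ∎

## 6. Examples

### Every slope and every root occurs

Take nonzero numbers $\tau_1,\dots,\tau_m$ and numbers $\kappa_1,\dots,\kappa_m$ with positive real parts. Assume that $\kappa_a=\kappa_b$ whenever their real parts agree. Let
$$L=(z^{\kappa_1}\delta-\tau_1)\cdots(z^{\kappa_m}\delta-\tau_m).$$
The terms produced by commuting $\delta$ past powers of $z$ lie strictly above the boundary of the Newton polygon. So, in any order of the factors, the slopes are the numbers $\operatorname{Re}\kappa_a$ and all edges are straight. The edge belonging to $\kappa$ has characteristic polynomial proportional to $\prod_{\kappa_a=\kappa}(Y-\tau_a)$.

Put any chosen pair $(\kappa,\tau)$ in the last factor, and let $k=\operatorname{Re}\kappa$. The series
$$\varphi=-\frac1\tau\sum_{n\ge1}\Big(\frac\kappa\tau\Big)^{n-1}(n-1)!\,z^{n\kappa}$$
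satisfies $(z^\kappa\delta-\tau)\varphi=z^\kappa$. Hence $L\varphi$ is a finite sum, and $\varphi$ solves an equation (1) with linearization $L$. By Stirling's formula, $T_{1/k}(\varphi)=(|\kappa|/(k|\tau|))^{1/k}$.

### A series for which (H) fails for every equation

Let
$$x=z^{1+\mathrm i}+z^{1-\mathrm i}=2e^t\cos t,\qquad x'=\delta x=2e^t(\cos t-\sin t),$$
and put
$$\varphi=\sum_{n\ge1}(n-1)!\,x^n .$$
This is a generalized power series with coefficients $(n-1)!\binom na$, so $T_1(\varphi)=2$. It satisfies $x^2\delta\varphi=x'(\varphi-x)$. Since $\delta x'=2x'-2x$, the field $\mathbb C(x,x',\varphi)$ is stable under $\delta$. Hence $\varphi$ satisfies a nontrivial polynomial ODE.

**Proposition 7.** *No polynomial equation $F(z,\Phi)=0$ satisfied by this $\varphi$ has property (H).*

*Proof.* Property (H) requires $L\ne0$, so assume this. Let $\mathcal R=\mathbb C[z,x,x',1/x]$. The series $\varphi$ is transcendental over $\mathcal R$. Otherwise Corollary 2's argument would apply in order zero: an algebraic relation of least degree, with denominators cleared, has nonzero linearization and no positive slopes, so Theorem 1 would give $T_0(\varphi)<\infty$.

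Thus $\mathcal R[\varphi]$ is a polynomial ring, and it is stable under $\delta$. Put $g=x'/x^2$. The derivation $\partial=d/d\varphi$ of this ring satisfies $\partial\delta=(\delta+g)\partial$. Applying $\partial$ to $F(z,\Phi)=0$ gives
$$\sum_iF_i\cdot(\delta+g)^i(1)=0 .$$
The left side is the remainder of $L$ on right division by $\delta-g$. Clearing denominators, we get
$$x^nL=L'\circ(x^2\delta-x')$$
for some $n$ and some nonzero $L'\in\mathcal D[\delta]$.

Take the parts of lowest level on both sides. The lowest part of $x^2\delta-x'$ is multiplication by $-x'$. Let $p_0$ be the largest index with minimal $\nu_i$. Comparing the coefficients of the highest power of $\delta$ shows that $x^n\operatorname{in}F_{p_0}$ equals $x'$ times a finite sum.

Regard this as an identity between entire functions of $t$. At $t=\pi/4$ we have $x'=0$ and $x\ne0$, so $\operatorname{in}F_{p_0}$ vanishes there. It is therefore not a nonzero multiple of $z^\lambda$, and (H) fails. ∎
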